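\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dimension and Pressure without Horseshoes]{Dimension of Non-conformal Repellers and Continuity of Pressure without Horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cao, Pesin and Zhao proved that the Hausdorff dimension of a $C^{1+\gamma}$ repeller is at least the zero of the super-additive pressure, and that the sub-additive pressure varies continuously with the map. We give short proofs of both theorems which use neither Lyapunov exponents nor approximation by horseshoes. The dimension bound is obtained by induction on scales and holds for all $C^1$ repellers, which answers a question of those authors. Continuity is derived from one linear inequality between finitely many partition sums, an inequality which persists under perturbation.
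\end{abstract}

\maketitle

\section{Introduction}

Topological pressure is the main link between the dynamics of an expanding map and the size of its invariant sets. When the map $f$ is conformal, the work of Bowen \cite{Bo} and Ruelle \cite{Ru82} identifies the Hausdorff dimension of a repeller $\Lambda$ with the solution $s$ of
\[
P(f|_\Lambda,-s\log\|Df\|)=0.
\]

Without conformality all the singular values of $Df^n$ matter, and the resulting potentials are no longer additive. The smallest singular values give a sub-additive pressure, whose zero bounds the dimension from above. This was shown in increasing generality by Falconer \cite{Fa}, Zhang \cite{Zh}, Ban, Cao and Hu \cite{BCH}, and Feng and Simon \cite{FSi}. Recently Li, Pan, Tong and Xu \cite{LPTX} showed that the bound is attained by generic surface repellers. The largest singular values give a super-additive pressure.

We are concerned with the two main results of Cao, Pesin and Zhao \cite{CPZ} on $C^{1+\gamma}$ repellers. The first says that the zero of the super-additive pressure bounds the Hausdorff dimension from below \cite[Theorem 3.1]{CPZ}. The second says that the sub-additive pressure is continuous in the $C^1$ topology \cite[Theorem 3.5]{CPZ}. Both are deduced there from a refinement of Katok's horseshoe construction. An ergodic measure is lifted to the inverse limit, and Lyapunov charts and cone fields are used to approximate it by a compact set with a dominated splitting. We prove both results without this construction, which we neither use nor reprove. The only input from ergodic theory is the classical variational principle, and it serves only to unwind the definition of the super-additive pressure.

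For the lower bound we take a measure which is sub-invariant under a transfer operator and verify the mass distribution principle by induction on scales. Each step applies one fixed iterate of $f$ to a small set. No distortion estimate is involved, so $f$ need only be $C^1$. This answers the question raised in \cite[Section 3.2]{CPZ}.

For continuity the new idea is the following. Normalize the pressure to be zero and consider the partition sums $S_n$ of a single vector. For some vectors they tend to zero, and we show that they do so uniformly. For all other vectors $\sum_nS_n=\infty$. Hence there is $N$ such that, given $c>0$, all vectors satisfy
\[
S_N\le\tfrac14S_0+c\,(S_{N+1}+\dots+S_{N+L})
\]
for a suitable $L$. This inequality involves finitely many iterates and survives perturbation. It prevents a sequence of partition sums from decaying too fast after a long period without decay, and lower semi-continuity follows.

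Let us indicate the closest earlier work and the ideas we borrow. Continuity of the pressure at locally constant matrix cocycles is due to Feng and Shmerkin \cite{FSh}, who used Oseledets' theorem and cones. Morris \cite{Mo} found an elementary proof for tuples of matrices, based on a different inequality, and we take from him the reduction of singular values to norms by tensor powers. For H\"older cocycles, Park \cite{Pa} treated the typical fiber-bunched case, and Zou and Cao \cite{ZC} extended the horseshoe method to Banach cocycles. Our Lemma \ref{rank} is the familiar finite rank approximation of transfer operators (see \cite{Ru89,He}), applied to each branch separately. That joint spectral radii behave as in finite dimensions once they exceed their essential part is a theme of Shulman and Turovskii \cite{ST}, and the compactness step in Section \ref{max} resembles arguments for quasi-Anosov systems \cite{Ma}. In the dimension estimate, the covering lemma goes back to Douady and Oesterl\'e \cite{DO}. It was iterated in \cite{Zh,FSi} to get upper bounds, and we apply it to the map instead of its inverse branches. The measure is produced by a variant of Patterson's construction \cite{Pat,DU}.

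Section \ref{prelim} fixes the notation and Section \ref{results} states the two theorems. Section \ref{cocycles} proves continuity for matrix cocycles. The theorems are proved in Section \ref{proofs}, where the part on dimension can be read independently of Section \ref{cocycles}. Section \ref{application} comments on non-invertible cocycles.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Repellers}
Let $M$ be a compact Riemannian manifold of dimension $m_0$ and $f:M\to M$ a $C^1$ map. A non-empty compact set $\Lambda=\Lambda_f$ with $f(\Lambda)=\Lambda$ is a \emph{repeller} if it consists of all points whose forward orbits stay in some open set $U\supset\Lambda$, and if for some $\kappa>1$ we have $\|D_xf\,v\|\ge\kappa\|v\|$ whenever $x\in\Lambda$ and $v\in T_xM$. It is then a repeller for every iterate of $f$. We shall not need transitivity. We use three classical properties of expanding maps (see, for example, \cite{PU}).

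\begin{enumerate}
\item[(R1)] \emph{Inverse branches.} The map $f|_\Lambda$ is a local homeomorphism of $\Lambda$. If $\delta>0$ is small, $x,z\in\Lambda$ and $d(f^nx,z)<\delta$, then some $y\in\Lambda$ satisfies $f^ny=z$ and $d(f^jx,f^jy)<\delta$ for $0\le j\le n$.

\item[(R2)] \emph{Markov partitions.} The set $\Lambda$ is a union of sets $P_1,\dots,P_q$ of arbitrarily small diameter, which are the closures of their non-empty, pairwise disjoint interiors in $\Lambda$, and such that each $f(P_i)$ is a union of some of them. Let $\Sigma$ be the set of sequences $(y_j)_{j\ge0}$ with $f(P_{y_j})\supset P_{y_{j+1}}$ for all $j$, and let $\sigma$ be the shift. There is a H\"older surjection $\pi:\Sigma\to\Lambda$ with $\pi\circ\sigma=f\circ\pi$ and $\pi(y)\in P_{y_0}$.

\item[(R3)] \emph{Structural stability.} Every map $h$ which is $C^1$ close to $f$ has a repeller $\Lambda_h$ and a homeomorphism $\chi_h:\Lambda_f\to\Lambda_h$ with $\chi_h\circ f=h\circ\chi_h$. Moreover, $\chi_h\to\chi_f=\mathrm{id}$ uniformly as $h\to f$.
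\end{enumerate}

\subsection{Topological pressure}
Put $d_n(x,y)=\max_{0\le j<n}d(f^jx,f^jy)$, and call a set \emph{$(n,\varepsilon)$-separated} if its distinct points have $d_n$-distance greater than $\varepsilon$. For a sequence $\Phi=\{\varphi_n\}$ of continuous functions on $\Lambda$ let
\[
P_n(\Phi,\varepsilon)=\sup_E\sum_{x\in E}e^{\varphi_n(x)},\qquad
P(f|_\Lambda,\Phi)=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log P_n(\Phi,\varepsilon),
\]
where $E$ runs over the $(n,\varepsilon)$-separated subsets of $\Lambda$. By uniform continuity, the pressure is invariant under topological conjugacy. If $\varphi_n=\sum_{j<n}\xi\circ f^j$ for a continuous function $\xi$, we write $P_n(\xi,\varepsilon)$ and $P(f|_\Lambda,\xi)$. The variational principle \cite[Theorem 9.10]{Wa} gives
\begin{equation}\label{vp}
P(f|_\Lambda,\xi)\ge h_\mu(f)+\int\xi\,d\mu
\end{equation}
for each $f$-invariant probability measure $\mu$ on $\Lambda$, where $h_\mu(f)$ is its entropy.

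\section{Main Results: dimension bound and continuity of pressure}\label{results}

\subsection{Singular valued potentials}
Write $\alpha_1(T)\ge\dots\ge\alpha_m(T)$ for the singular values of a linear map $T$ between $m$-dimensional Euclidean spaces. For an integer $0\le k<m$ and $k\le s\le k+1$ set
\begin{equation}\label{omega}
\omega^s(T)=\alpha_1(T)\cdots\alpha_k(T)\,\alpha_{k+1}(T)^{s-k}
=\|\wedge^kT\|^{k+1-s}\,\|\wedge^{k+1}T\|^{s-k},
\end{equation}
with $0^0=1$. For $x\in\Lambda$ and $s,t\in[0,m_0]$, the potentials of \cite{CPZ} are
\[
\psi^s(x,f^n)=\log\omega^s(D_xf^n),\qquad
\varphi^t(x,f^n)=-\log\omega^t\big((D_xf^n)^{-1}\big).
\]
The \emph{sub-additive pressure} is $P(f|_\Lambda,\Phi_f(t))$, where $\Phi_f(t)=\{-\varphi^t(\cdot,f^n)\}_{n\ge1}$. The \emph{super-additive pressure} is
\begin{equation}\label{psup}
P_{\mathrm{sup}}(s)=\sup_\mu\Big\{h_\mu(f)-\lim_{n\to\infty}\frac1n\int\psi^s(x,f^n)\,d\mu\Big\},
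\end{equation}
where $\mu$ runs over the $f$-invariant probability measures on $\Lambda$. It is a continuous, strictly decreasing function of $s$.

\subsection{Lower bound for the Hausdorff dimension}
For $C^{1+\gamma}$ maps the next statement is \cite[Theorem 3.1]{CPZ}.

\begin{theorem}\label{dim}
Let $\Lambda$ be a repeller of a $C^1$ map $f$, and let $s^*\in[0,m_0]$ be the zero of $P_{\mathrm{sup}}$. Then $\dim_H\Lambda\ge s^*$.
\end{theorem}

\subsection{Continuity of the sub-additive pressure}
The next statement is \cite[Theorem 3.5]{CPZ}, where $h$ is also taken to be $C^{1+\gamma}$.

\begin{theorem}\label{cont}
Let $\Lambda_f$ be a repeller of a $C^{1+\gamma}$ map $f$, where $\gamma>0$. Given $t\in[0,m_0]$ and $\varepsilon>0$, there is $\delta>0$ such that every $C^1$ map $h$ with $\|f-h\|_{C^1}<\delta$ satisfies
\[
\big|P(h|_{\Lambda_h},\Phi_h(t))-P(f|_{\Lambda_f},\Phi_f(t))\big|\le\varepsilon.
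\]
\end{theorem}

\section{Pressure of matrix cocycles}\label{cocycles}

Let $(\Sigma,\sigma)$ be a one-sided subshift of finite type given by a $q\times q$ transition matrix. For a word $w$ in the alphabet $\{1,\dots,q\}$, let $|w|$ be its length and $[w]\subset\Sigma$ its cylinder, which may be empty. A \emph{cocycle} is a continuous map $A:\Sigma\to\mathbb R^{m\times m}$, and cocycles carry the topology of uniform convergence. Using the Euclidean operator norm, put
\[
A(x,n)=A(\sigma^{n-1}x)\cdots A(x),\qquad a_w=\sup_{x\in[w]}\|A(x,|w|)\|.
\]
Here $A(x,0)$ is the identity, and a supremum over an empty cylinder is zero. Fix $0<p\le1$, so that $(a+b)^p\le a^p+b^p$ for $a,b\ge0$. Since $a_{uw}\le a_ua_w$, we may define
\begin{equation}\label{rho}
Z_n(A)=\sum_{|w|=n}a_w^p,\qquad
\rho(A)=\lim_{n\to\infty}Z_n(A)^{1/n}=\inf_{n\ge1}Z_n(A)^{1/n}.
\end{equation}

\begin{theorem}\label{norm}
The function $\rho$ is continuous at every H\"older cocycle $A$.
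\end{theorem}

As an infimum of continuous functions, $\rho$ is upper semi-continuous. In proving lower semi-continuity we may suppose that $\rho(A)>0$ and, after multiplying all cocycles by a constant, that
\[
\rho(A)=1 .
\]
We use the metric $d(x,y)=\theta^{\min\{j\ge0:\,x_j\ne y_j\}}$ on $\Sigma$, with $\theta\in(0,1)$ so close to $1$ that $A$ is Lipschitz.

\subsection{Branches of the transfer operator}
Let $\mathcal B$ be the space of Lipschitz functions $G:\Sigma\to\mathbb R^m$ with the norm $\|G\|=\sup|G|+\Lip(G)$. For a word $w$ set
\[
A_w(x)=A(wx,|w|),\qquad (K_wG)(x)=A_w(x)G(wx)
\]
if $wx\in\Sigma$, and let both be zero otherwise. Then $K_wK_u=K_{uw}$. The following lemma is the only place where the regularity of $A$ is used.

\begin{lemma}\label{rank}
The operators $K_w$ are bounded on $\mathcal B$, and there are bounded operators $F_w$ of finite rank such that $\sum_{|w|=n}\|K_w-F_w\|^p\to0$ as $n\to\infty$.
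\end{lemma}

\begin{proof}[Proof of the lemma]
If $[w]$ is empty, then $K_w=0$ and we take $F_w=0$. Otherwise write $w=w_0\dots w_{n-1}$, pick $z_w\in[w]$ and put $(F_wG)(x)=A_w(x)G(z_w)$. This operator has rank at most $m$. We claim that both $\sup\|A_w\|$ and $\Lip(A_w)$ are at most
\[
b_w=a_w+\Lip(A)\sum_{j=0}^{n-1}a_{w_0\dots w_{j-1}}\,a_{w_{j+1}\dots w_{n-1}}.
\]
The first bound is clear. For the second, let $x,x'\in\Sigma$. If exactly one of $y=wx$ and $y'=wx'$ lies in $\Sigma$, then $d(x,x')=1$ and $\|A_w(x)-A_w(x')\|\le a_w$. If both do, use the identity
\[
A(y,n)-A(y',n)=\sum_{j=0}^{n-1}A(\sigma^{j+1}y,n-j-1)\big(A(\sigma^jy)-A(\sigma^jy')\big)A(y',j)
\]
and $d(\sigma^jy,\sigma^jy')\le d(x,x')$. This proves the claim, and shows that $F_w$ is bounded.

Now $(K_w-F_w)G=A_w\widetilde G$, where $\widetilde G(x)=G(wx)-G(z_w)$ if $wx\in\Sigma$ and $\widetilde G(x)=0$ otherwise. We have $\sup|\widetilde G|\le\theta^n\|G\|$ and, by the same two cases, $\Lip(\widetilde G)\le\theta^n\|G\|$. Hence $\|K_w-F_w\|\le3\theta^nb_w$, and
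\[
\sum_{|w|=n}\|K_w-F_w\|^p\le(3\theta^n)^p\Big(Z_n(A)+q\Lip(A)^p\sum_{j=0}^{n-1}Z_j(A)Z_{n-1-j}(A)\Big).
\]
The last factor grows sub-exponentially because $\rho(A)=1$.
\end{proof}

\subsection{Decay is uniform}
For a cocycle $B$, a point $x\in\Sigma$ and a row vector $v\in\mathbb R^m$, consider the partition sums
\[
S_n^B(x,v)=\sum_{y\in\sigma^{-n}x}|vB(y,n)|^p,\qquad n\ge0.
\]
They are continuous in $(B,x,v)$ and homogeneous of degree $p$ in $v$. They also satisfy $S_n^B(x,v)\le Z_n(B)|v|^p$ and
\begin{equation}\label{semigroup}
S^B_{j+n}(x,v)=\sum_{y\in\sigma^{-j}x}S_n^B\big(y,vB(y,j)\big).
\end{equation}
We say that the pair $(x,v)$ \emph{decays} if $S_n^A(x,v)\to0$ as $n\to\infty$.

\begin{lemma}\label{uniform}
There is $N\ge1$ such that $S_N^A(x,v)\le\frac18|v|^p$ for every decaying pair $(x,v)$. Moreover, not every pair decays.
\end{lemma}

\begin{proof}[Proof of the lemma]
For $\ell$ in the dual space $\mathcal B^*$ write $\ell K_w$ for $\ell\circ K_w$, and let
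\[
W=\Big\{\ell\in\mathcal B^*:\ \sum_{|u|=k}\|\ell K_u\|^p\to0\text{ as }k\to\infty\Big\}.
\]
This is a linear subspace, and $\ell K_w\in W$ whenever $\ell\in W$. Let $W_1$ be its closed unit ball, and put
\[
c_u=\sup_{\ell\in W_1}\|\ell K_u\|,\qquad Y_k=\sum_{|u|=k}c_u^p<\infty.
\]
We first show that $Y_k\to0$. By Lemma \ref{rank}, we can fix $n$ and numbers $\varepsilon_w>\|K_w-F_w\|$, for $|w|=n$, such that $\sum_{|w|=n}(3\varepsilon_w)^p\le\frac12$. The map $\ell\mapsto(\ell F_w)_{|w|=n}$ sends $W_1$ to a bounded subset of a finite-dimensional space. So there is a finite set $E\subset W_1$ such that each $\ell\in W_1$ admits $\ell'\in E$ with $\|(\ell-\ell')F_w\|\le\varepsilon_w$ for all $w$ of length $n$. The functional $(\ell-\ell')K_w$ then lies in $W$ and has norm at most $3\varepsilon_w$. Therefore, for every word $u$,
\[
\|\ell K_{uw}\|\le\|\ell'K_{uw}\|+\|(\ell-\ell')K_wK_u\|\le\|\ell'K_{uw}\|+3\varepsilon_wc_u.
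\]
Raise this to the power $p$, take the supremum over $\ell$, and sum over $|u|=k$ and $|w|=n$. We obtain
\[
Y_{k+n}\le\sum_{\ell'\in E}\ \sum_{|u'|=k+n}\|\ell'K_{u'}\|^p+\frac12Y_k.
\]
The double sum tends to zero as $k\to\infty$, since $E$ is a finite subset of $W$. Hence $Y_k\to0$.

Now consider the functionals $\ell_{x,v}(G)=vG(x)$. We have $\|\ell_{x,v}\|=|v|$, and $\ell_{x,v}K_w$ equals $\ell_{wx,\,vA_w(x)}$ if $wx\in\Sigma$ and zero otherwise. Thus
\[
\sum_{|w|=k}\|\ell_{x,v}K_w\|^p=S_k^A(x,v).
\]
If $(x,v)$ decays, then $\ell_{x,v}\in W$, and so $S_k^A(x,v)\le Y_k|v|^p$. This gives the first assertion. If every pair decayed, we would have $c_w\ge a_w$ for all $w$. By \eqref{rho} this gives $Y_k\ge Z_k(A)\ge1$ for all $k$, a contradiction.
\end{proof}

\subsection{A maximum principle}\label{max}
We complete the proof of Theorem \ref{norm}. Take $N$ from Lemma \ref{uniform} and any $\lambda>1$ with $\lambda^N\le2$. It suffices to show that $\rho(B)\ge1/\lambda$ for all cocycles $B$ close to $A$. We shall impose two open conditions on $B$.

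Let $c=(\lambda-1)/4$. Every pair $(x,v)$ with $|v|=1$ satisfies
\[
S_N^A(x,v)<\frac14S_0^A(x,v)+c\sum_{i=1}^LS_{N+i}^A(x,v)
\]
for all large $L$. For a decaying pair this follows from Lemma \ref{uniform}, and for any other pair the right-hand side tends to infinity with $L$. The pairs with $|v|=1$ form a compact set, so one $L$ serves for all of them, and the strict inequality persists when $A$ is replaced by a nearby cocycle $B$. By homogeneity,
\begin{equation}\label{key}
S_N^B(x,v)\le\frac14S_0^B(x,v)+c\sum_{i=1}^LS_{N+i}^B(x,v)\qquad\text{for all }(x,v).
\end{equation}

Next fix a pair $(x_*,v_*)$ with $|v_*|=1$ which does not decay, and put $s_j^B=\lambda^jS_j^B(x_*,v_*)$. The sequence $s_j^A$ is unbounded. Hence there is $J\ge N$ such that
\begin{equation}\label{rise}
s_J^B>\max_{0\le j<N}s_j^B
\end{equation}
for $B=A$, and therefore for all $B$ close to $A$.

Suppose that $B$ satisfies \eqref{key} and \eqref{rise} but $\rho(B)<1/\lambda$. Then $H=\sup_js_j^B$ is finite, and $H\ge s_0^B=1$. Sum \eqref{key} over the pairs $(y,v_*B(y,j))$ with $y\in\sigma^{-j}x_*$, apply \eqref{semigroup}, and multiply by $\lambda^{j+N}$. For every $j\ge0$ this yields
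\[
s^B_{j+N}\le\frac{\lambda^N}4s_j^B+c\sum_{i=1}^L\lambda^{-i}s^B_{j+N+i}
\le\frac H2+\frac{cH}{\lambda-1}=\frac34H.
\]
So the supremum $H$ is attained at some $j<N$, contrary to \eqref{rise}. This proves Theorem \ref{norm}. \qed

\subsection{From norms to singular values}
For a cocycle $B$ and $t\in[0,m]$ define
\[
P(B,t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup_{x\in[w]}\omega^t(B(x,n)).
\]
The limit exists because $\omega^t$ is sub-multiplicative, by \eqref{omega}.

\begin{corollary}\label{singular}
Let $A:\Sigma\to GL(m,\mathbb R)$ be H\"older and let $t\in[0,m]$. Then $P(\cdot,t)$ is continuous at $A$.
\end{corollary}

\begin{proof}
Suppose first that $t=k+a/b$ with integers $0\le k<m$, $b\ge1$ and $0\le a\le b$. Following \cite{Mo}, set
\[
R(T)=(\wedge^kT)^{\otimes(b-a)}\otimes(\wedge^{k+1}T)^{\otimes a}.
\]
The map $R$ is polynomial and multiplicative, and $\|R(T)\|^{1/b}=\omega^t(T)$ by \eqref{omega}. Thus $P(B,t)=\log\rho(R\circ B)$ with $p=1/b$, and Theorem \ref{norm} applies.

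For general $t$, choose $C$ such that $\|B(x)^{\pm1}\|\le C$ for all $x$ and all $B$ near $A$. The singular values of $B(x,n)$ lie in $[C^{-n},C^n]$, so $|P(B,t)-P(B,t')|\le|t-t'|\log C$. It remains to approximate $t$ by rationals.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

\subsection{Proof of Theorem \ref{dim}}
In the next two lemmas $g$ is a $C^1$ map with repeller $\Lambda$. The first lemma supplies a measure and the second a cover.

\begin{lemma}\label{measure}
Let $\xi$ be a continuous function on $\Lambda$ with $P(g|_\Lambda,\xi)>0$. There is a Borel probability measure $\nu$ on $\Lambda$ such that
\[
\nu(E)\le\big(\max_Ee^{\xi}\big)\,\nu(g(E))
\]
for every non-empty closed set $E\subset\Lambda$ on which $g$ is injective.
\end{lemma}

\begin{proof}[Proof of the lemma]
By (R1), the formula
\[
(\mathcal LG)(z)=\sum_{y\in\Lambda,\ g(y)=z}e^{\xi(y)}G(y)
\]
defines a positive operator on $C(\Lambda)$. Choose $\eta,\varepsilon>0$ such that $P_n(\xi,\varepsilon)\ge e^{\eta n}$ for infinitely many $n$. Take $\delta<\varepsilon/2$ as in (R1), so small that $|\xi(x)-\xi(y)|\le\eta$ when $d(x,y)<\delta$. Let $\tau$ be the counting measure on a finite set $Z\subset\Lambda$ whose open $\delta$-neighborhood contains $\Lambda$. By (R1), each point $x$ of an $(n,\varepsilon)$-separated set satisfies $d_n(x,y)<\delta$ for some $y\in\Lambda\cap g^{-n}Z$, and different points $x$ give different points $y$. Hence
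\[
P_n(\xi,\varepsilon)\le e^{\eta n}\int\mathcal L^n1\,d\tau.
\]
It follows that the total mass $M_n$ of $\sum_{j=0}^n(\mathcal L^*)^j\tau$ tends to infinity. The probability measures $\nu_n=M_n^{-1}\sum_{j=0}^n(\mathcal L^*)^j\tau$ satisfy $\nu_n\le\mathcal L^*\nu_n+\tau/M_n$. Any weak$^*$ limit point $\nu$ therefore satisfies $\nu\le\mathcal L^*\nu$, so that $\nu(E)\le\int\mathcal L1_E\,d\nu$. Finally, $\mathcal L1_E\le(\max_Ee^\xi)1_{g(E)}$ if $g$ is injective on $E$.
\end{proof}

Let $C_0=(9\sqrt{m_0})^{m_0}$. It is essential that this constant does not depend on $g$.

\begin{lemma}\label{cover}
Let $0\le k<m_0$ be an integer and $k\le s\le k+1$. There is $r_0>0$ with the following property. If $x\in\Lambda$, $0<r\le r_0$ and $\alpha=\alpha_{k+1}(D_xg)$, then the image under $g$ of the closed ball of radius $r$ about $x$ is covered by at most $C_0\,\omega^s(D_xg)\,\alpha^{-s}$ closed sets of diameter at most $\alpha r$.
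\end{lemma}

\begin{proof}[Proof of the lemma]
Write $\alpha_i=\alpha_i(D_xg)$ and note that $\alpha_i>1$. Since $g$ is $C^1$, we can choose $r_0$, independent of $x$, such that
\[
\big\|\exp_{g(x)}^{-1}g(\exp_xv)-D_xg\,v\big\|\le\|v\|\qquad\text{for }\|v\|\le r_0.
\]
In the exponential chart at $g(x)$, the image of the ball thus lies within distance $r$ of an ellipsoid with semi-axes $\alpha_ir$, and hence in a box with sides $4\alpha_ir$. If $r_0$ is small, $\exp_{g(x)}$ is $2$-Lipschitz on this box. Divide its $i$-th side into
\[
\lceil8\sqrt{m_0}\,\alpha_i/\alpha\rceil\le9\sqrt{m_0}\max\{1,\alpha_i/\alpha\}
\]
equal parts. The resulting boxes have diameter at most $\alpha r/2$, and their number is at most $C_0\,\alpha_1\cdots\alpha_k/\alpha^k=C_0\,\omega^s(D_xg)\,\alpha^{-s}$.
\end{proof}

We turn to the theorem. We may assume that $s^*>0$. Fix $0<s<s^*$ and let $k$ be its integer part. Since $P_{\mathrm{sup}}(s)>0$, by \eqref{psup} there are an $f$-invariant measure $\mu$ and a large integer $N$ such that
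\[
Nh_\mu(f)-\int\psi^s(x,f^N)\,d\mu>\log(2C_0).
\]
Put $g=f^N$ and $\xi(x)=-\log\big(2C_0\,\omega^s(D_xg)\big)$. As $h_\mu(g)=Nh_\mu(f)$, inequality \eqref{vp} gives $P(g|_\Lambda,\xi)>0$. Take $\nu$ from Lemma \ref{measure} and $r_0$ from Lemma \ref{cover}. Decrease $r_0$ so that, on subsets of $\Lambda$ of diameter at most $r_0$, the map $g$ is injective and $\xi$ varies by at most $\log2$. We claim that for all $r>0$
\begin{equation}\label{frostman}
\nu(E)\le(r/r_0)^s\qquad\text{whenever $E\subset\Lambda$ is closed and }\diam E\le r.
\end{equation}

This is trivial for $r\ge r_0$. Assume it for $r\ge\kappa^{-j}r_0$, and let $\kappa^{-j-1}r_0\le r<r_0$. Given a non-empty set $E$ as in \eqref{frostman}, pick $x\in E$ and put $\alpha=\alpha_{k+1}(D_xg)$. Since $\alpha\ge\kappa$, the assumption applies at scale $\alpha r$, and so to the intersections with $\Lambda$ of the sets in Lemma \ref{cover}. Therefore
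\[
\nu(E)\le2e^{\xi(x)}\nu(g(E))
\le2e^{\xi(x)}\cdot C_0\,\omega^s(D_xg)\,\alpha^{-s}\cdot(\alpha r/r_0)^s=(r/r_0)^s.
\]
This proves \eqref{frostman} by induction on $j$.

Consequently, if $\Lambda$ is a countable union of sets $U_i$, then
\[
\sum_i(\diam U_i)^s\ge r_0^s\sum_i\nu(\overline{U_i})\ge r_0^s.
\]
So $\Lambda$ has positive $s$-dimensional Hausdorff measure. Letting $s$ increase to $s^*$, we obtain $\dim_H\Lambda\ge s^*$. \qed

\subsection{Proof of Theorem \ref{cont}}
We only have to translate Corollary \ref{singular} through the coding. Choose $\delta_0>0$ such that $f$ is injective on subsets of $\Lambda_f$ of diameter at most $3\delta_0$. Take a Markov partition as in (R2) whose elements $P_i$ have diameter at most $\delta_0$ and lie in open sets $O_i\subset M$ carrying smooth orthonormal frames. The following fact is standard, and we include its proof for completeness.

\begin{lemma}\label{coding}
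For any sequence $\Phi=\{\varphi_n\}$ of continuous functions on $\Lambda_f$,
\[
P(f|_{\Lambda_f},\Phi)=\limsup_{n\to\infty}\frac1n\log Q_n,\qquad\text{where }
Q_n=\sum_{|w|=n}\sup_{y\in[w]}e^{\varphi_n(\pi y)}.
\]
\end{lemma}

\begin{proof}[Proof of the lemma]
Given $\varepsilon>0$, choose $l$ such that $\diam\pi[u]\le\varepsilon$ when $|u|=l$. The image of a cylinder of length $n+l$ contains at most one point of an $(n,\varepsilon)$-separated set. Hence $P_n(\Phi,\varepsilon)\le q^lQ_n$.

Conversely, suppose that $y,y'\in\Sigma$ satisfy $y_{n-1}=y'_{n-1}$ and $d_n(\pi y,\pi y')\le\delta_0$. Then $y_j=y_j'$ for all $j<n$, by downward induction. Indeed, $f$ is injective on $P_{y_j}\cup P_{y'_j}$. If $y_{j+1}=y'_{j+1}$, then $P_{y_j}$ and $P_{y'_j}$ therefore contain the same preimage of $P_{y_{j+1}}$. This preimage has non-empty interior, so $y_j=y'_j$. Now choose in each non-empty cylinder of length $n$ a point where $\varphi_n\circ\pi$ is maximal, and sort these points by the last symbol of the cylinder. Each of the $q$ classes is mapped injectively by $\pi$ onto an $(n,\delta_0)$-separated set. Hence $Q_n\le qP_n(\Phi,\varepsilon)$ for $\varepsilon\le\delta_0$.
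\end{proof}

Let $h$ be so close to $f$ that $\chi_h(P_i)\subset O_i$ for all $i$, and put $\pi_h=\chi_h\circ\pi$. For $y\in\Sigma$, let $D_h(y)$ be the matrix of $D_{\pi_hy}h$ in the frames of $O_{y_0}$ and $O_{y_1}$, and let $B_h(y)$ be the transpose of $D_h(y)^{-1}$. Then $B_h(y,n)$ is the transpose of $D_h(y,n)^{-1}$. Since the frames are orthonormal,
\[
\omega^t(B_h(y,n))=\exp\big(-\varphi^t(\pi_hy,h^n)\big).
\]
Conjugacy invariance and Lemma \ref{coding}, applied to $\varphi_n=-\varphi^t(\chi_h(\cdot),h^n)$, now give
\[
P(h|_{\Lambda_h},\Phi_h(t))=P(B_h,t).
\]
The cocycle $B_f$ is invertible, and it is H\"older because $Df$ and $\pi$ are. By (R3), $B_h\to B_f$ uniformly as $h\to f$ in the $C^1$ topology. The theorem follows from Corollary \ref{singular}. \qed

\section{Application: a comment on non-invertible cocycles}\label{application}

Corollary \ref{singular} contains the result on matrix cocycles in \cite[Theorem 7.1]{CPZ}. Feng and Shmerkin \cite{FSh} also allow singular matrices. Since Theorem \ref{norm} does not require invertibility, our argument covers these as well (compare \cite{ZC}).

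\begin{theorem}
Corollary \ref{singular} holds for every H\"older cocycle $A:\Sigma\to\mathbb R^{m\times m}$, with $P(\cdot,t)$ taking values in $[-\infty,\infty)$.
\end{theorem}

\begin{proof}
For rational $t$ the proof is unchanged, so let $k<t<k+1$. By sub-multiplicativity, $P(\cdot,t)$ is an infimum of continuous functions and hence is upper semi-continuous. After rescaling we may assume that $\sup\|B\|\le1$ for all $B$ near $A$, so that $P(B,\cdot)$ is non-increasing. For rational $t'\in(t,k+1)$ we then have
\[
\liminf_{B\to A}P(B,t)\ge\lim_{B\to A}P(B,t')=P(A,t').
\]
On $(k,k+1)$ each function $s\mapsto\omega^s(T)$ is log-convex or identically zero. Suprema, sums and positive powers preserve this property. So $e^{P(A,\cdot)}$ is a finite limit of convex functions on that interval, and is therefore continuous there. Let $t'$ decrease to $t$.
\end{proof}

\end{document}
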